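\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Sh}{Sh^{\diamondsuit}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\full}{\mathrm{full}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
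\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Variation of Window Skeletons by Kan Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\C^*)^k$ act quasi-symmetrically on $\C^N$. Huang and Zhou attached a family of Lagrangian skeletons to the magic windows of this action, and proved that the associated sheaf categories form a local system away from a discriminant. We give a short proof of their theorem. The sheaves on any member of the family, however degenerate, are identified with diagrams on a set of lattice points that are acyclic on certain cubes. One induction, ordered by Euclidean distance, extends such a diagram uniquely to the whole lattice. For non-generic windows the same induction gives the full faithfulness of co-restriction, the jumping loci, and generation by window objects.
\end{abstract}

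\maketitle

\section{Introduction}

The generic GIT quotients of a quasi-symmetric representation are derived equivalent, since each of their derived categories can be identified with one `magic window' category \cite{SVdB, HLS}. For a torus, Huang and Zhou \cite{HZ} found the mirror of this statement: a window determines a family of Lagrangian skeletons which connects the mirrors of all the quotients, and along which the category of sheaves does not change. The topology of the skeleton does change, and most of \cite{HZ} is spent on showing that sheaves survive these transitions. In this paper we obtain the theorem from an elementary statement about diagrams on $\Z^N$, with no analysis of the transitions.

\subsection{Weights, Windows and Skeletons}
Let $\mu:\R^N\to\R^k$ be a linear map with $\mu(\Z^N)=\Z^k$ whose weights $\beta_i=\mu(e_i)$ are nonzero. We assume throughout that $\mu$ is \emph{quasi-symmetric}: on each line through the origin, the weights add up to zero. For $\delta\in\R^k$ put
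\[
\nabla=\frac12\sum_{i=1}^N[0,\beta_i],\qquad \nabla_\delta=\delta+\nabla,\qquad \wt W_\delta=\{w\in\Z^N\mid \mu(w)\in\nabla_\delta\}.
\]
The parameter $\delta$ is \emph{generic} if $\partial\nabla_\delta\cap\Z^k=\emptyset$. Generic parameters are dense.

For $w\in\Z^N$, let $L_w$ be the constant sheaf on the orthant $O_w=w+\R^N_{>0}$, extended by zero. Its singular support is
\[
\La_w=\{(x,\xi)\in T^*\R^N\mid x_i\ge w_i,\ \xi_i\le 0,\ (x_i-w_i)\xi_i=0\ \text{ for all } i\}.
\]
The \emph{window skeleton} is $\La_\delta=\bigcup_{w\in\wt W_\delta}\La_w$.

By a \emph{region} we mean a subset $A\subset\R^k$ which is a point, a nonempty bounded convex open set, or $\R^k$ itself. Let $X_A=\mu^{-1}(A)$, let $\La_{\delta,A}\subset T^*X_A$ be the image of $\La_\delta\cap T^*\R^N|_{X_A}$, and put
\[
\ccal_\delta(A)=\Sh(X_A,\La_{\delta,A}),
\]
the cocomplete dg category of sheaves with singular support in $\La_{\delta,A}$. For $A=\{l\}$ this is the category of the fiber itself, and we write $\ccal_\delta(l)$.

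\subsection{The Local System of Categories}
The discriminant is the closed set
\[
\dcal=\{(\delta,l)\in\R^k\times\R^k\mid l\in\nabla_\delta+TF\ \text{ for some facet $F$ of $\nabla_\delta$ with }F\cap\Z^k\ne\emptyset\},
\]
where $TF$ is the linear hyperplane parallel to $F$. Let $\bcal^o$ be its complement, and let $\wt\mu(\delta,x)=(\delta,\mu(x))$. The \emph{universal skeleton} on $\wt\mu^{-1}(\bcal^o)$ is $\La=\{(\delta,x;0,\xi)\mid (x,\xi)\in\La_\delta\}$.

Each of our categories has a \emph{non-equivariant} version, obtained by dividing the manifold and the skeleton by the lattice $\KK=\Z^N\cap\ker\mu$. It also has a \emph{wrapped} version, the subcategory of compact objects.

\begin{mainthm}[{\cite[Theorems 1.5 and 1.17]{HZ}}]\leavevmode
\begin{enumerate}
\item If $\delta$ is generic, the restriction $\ccal_\delta(\R^k)\to\ccal_\delta(A)$ is an equivalence for every region $A$, in particular for every point $l\in\R^k$.
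\item The sheaf of categories $U\mapsto\Sh(\wt\mu^{-1}(U),\La)$ on $\bcal^o$ is locally constant, and restriction to the fiber identifies its stalk at $(\delta,l)$ with $\ccal_\delta(l)$.
\end{enumerate}
Both statements also hold for the non-equivariant and the wrapped categories.
\end{mainthm}

The argument applies to non-generic $\delta$ as well. Write $F_\lambda$ for the face of $\nabla$ on which a covector $\lambda$ is maximal.

\begin{theorem}[{\cite[Theorems 1.6 and 7.3]{HZ}}]\label{t:nongeneric}
Let $\delta\in\R^k$ be arbitrary.
\begin{enumerate}
\item The sheaves $L_w$, $w\in\wt W_\delta$, are compact generators of $\ccal_\delta(\R^k)$.
\item For regions $A'\subset A$, the restriction $\ccal_\delta(A)\to\ccal_\delta(A')$ has a fully faithful left adjoint.
\item Let $B$ be a small enough open ball centered at $x\in\R^k$, let $\xi\neq0$, and let $B_-=\{y\in B\mid \xi\cdot(y-x)<0\}$. The restriction $\ccal_\delta(B)\to\ccal_\delta(B_-)$ fails to be an equivalence exactly when $\delta+F_{-\xi}$ contains a lattice point and $x\in\Aff(\delta+F_{-\xi})$.
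\end{enumerate}
\end{theorem}

In the language of \cite{HZ}, part (2) says that $SS^L_{Hom}(\ccal_\delta)$ is the zero section, and part (3) computes $SS(\ccal_\delta)$.

\subsection{Lattice Diagrams}
A sheaf on $X_A$ has one stalk for each half-open unit cube that meets $X_A$. These stalks form a diagram on a subset of $\Z^N$, and the singular support condition says that the diagram is acyclic on certain `forbidden' cubes of lattice points. For a convex set $\Omega\subset\R^k$ we define a category $\scal_\delta(\Omega)$ using the points and the forbidden cubes that fit in some window $\wt W_c$ with $c\in\Omega$. We prove
\[
\ccal_\delta(A)\simeq\scal_\delta(A+\nabla^\circ)\qquad(\text{Theorem \ref{t:dictionary}}),
\]
where $\nabla^\circ$ is the interior of $\nabla$. We also prove that $\scal_\delta(\Omega)$ is independent of $\Omega$ when $\delta$ is generic (Theorem \ref{t:extension}). For this we add lattice points in order of distance. Each new point is the top vertex of one cube and the bottom vertex of another, and one of the two is forbidden. The new value is accordingly forced to be a left or a right Kan extension. A homotopy of linear functionals shows that all the other relations follow.

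\begin{example}
Take the weights $(1,-1)$ and $\delta=0$. The forbidden cubes are the horizontal edges of $\Z^2$ in the half plane $v_1\ge v_2$ and the vertical edges in $v_1\le v_2$. A diagram that inverts these edges is freely determined by its restriction to any one diagonal $v_1-v_2=a$. The fiber $X_l$ sees the diagonals with $|a-l|<1$. There are two of them, joined by forbidden edges, if $l\notin\Z$, and there is one if $l\in\Z$.
\end{example}

\subsection{Related works}

\subsubsection{Window skeletons}
The two theorems above are due to Huang and Zhou, following Zhou's treatment of $k=1$ in \cite{Z2}. Their proof has two halves. Restriction is controlled by the singular support of hom sheaves. Co-restriction is controlled by resolving probe sheaves near each lattice point and comparing the projections of their `leaks' and `flooded quadrants' \cite[Sections 4 and 6]{HZ}. Generation is a further induction. Here Theorem \ref{t:extension} replaces all three arguments.

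We quote no result of \cite{HZ}, but three ingredients come from there: reading a missing piece of skeleton as a Koszul relation among stalks, the rounding argument of Lemma \ref{l:round}, and the vanishing cycles in the last paragraph of Section \ref{s:global}. Their identification of the asymptotic fibers with toric mirrors and their finer description of vanishing cycles are separate results, which we do not revisit.

\subsubsection{Stalks and line bundles}
The stratification by half-open cubes goes back to Bondal \cite{Bo}; see also \cite{FLTZ}. Zhou \cite{Z1} proved the coherent-constructible correspondence for smooth projective toric varieties by corepresenting stalks by mirrors of line bundles. Proposition \ref{p:full} is a form of these ideas. Over $l=0$ it is closely related to results of Favero and Huang \cite{FH} and of Hanlon, Hicks and Huang \cite{HHH}.

\subsubsection{Windows in GIT}
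Moving weights into a zonotope by Koszul complexes is the method of \v{S}penko and Van den Bergh \cite{SVdB} and of Halpern-Leistner and Sam \cite{HLS}. Our ordering by shortest vectors imitates the Kirwan--Ness stratification \cite{Ki}, which underlies the general theory of windows \cite{BFK, HL}.

\subsection{Outline}
Section \ref{s:zonotope} contains the convex geometry. Section \ref{s:extension} proves the extension theorem for diagrams and involves no sheaves. Section \ref{s:dictionary} translates sheaves into diagrams. Section \ref{s:global} deduces the theorems above.

\section{Notation and Conventions}

We identify $\R^k$ with its dual by the dot product. For $I\subset\{1,\dots,N\}$ put $e_I=\sum_{i\in I}e_i$ and $\beta_I=\mu(e_I)$. We order $\Z^N$ coordinatewise. All categories, functors, limits and colimits are derived.

\subsection{Diagrams}\label{ss:diagrams}
For $P\subset\Z^N$, let $\Fun(P)$ be the category of \emph{diagrams} on $P$, that is, covariant functors from the poset $P$ to complexes of vector spaces. For a complex $V$, let $V_{\ge w}$ be the diagram that is constant with value $V$ on $\{v\ge w\}$ and zero elsewhere. Define $V_{\le w}$ likewise.

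For $P\subset P'$, the restriction $\Fun(P')\to\Fun(P)$ has fully faithful left and right adjoints, the Kan extensions. A left Kan extension is built by colimits from diagrams $V_{\ge w}$ with $w\in P$. A right Kan extension is built by limits from diagrams $V_{\le w}$ with $w\in P$.

A diagram is \emph{acyclic} on a cube $Q=\{v-e_I\mid I\subset J\}$ if the total complex of its restriction to $Q$ is zero. This property is stable under limits and colimits. We use two further facts.
\begin{enumerate}
\item[(D1)] Cut $Q$ into parallel faces. A diagram that is acyclic on all these faces is acyclic on $Q$. A diagram that is acyclic on $Q$ and on all faces but one is acyclic on the remaining face.
\item[(D2)] $V_{\ge w}$ is acyclic on $Q$ unless $w\le v$ and $w_i=v_i$ for all $i\in J$. Dually, if $u=v-e_J$ is the bottom vertex, $V_{\le w}$ is acyclic on $Q$ unless $w\ge u$ and $w_i=u_i$ for all $i\in J$.
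\end{enumerate}
The first holds because the total complex on $Q$ is filtered by shifts of those on the faces. For the second, outside the stated case the diagram on $Q$ is zero or is constant in some direction $i\in J$.

\subsection{Sheaves}
For a closed conic set $\La\subset T^*X$, the category $\Sh(X,\La)$ consists of the complexes of sheaves with singular support in $\La$, with no finiteness condition, as in \cite{Na}. It is closed under colimits. For our skeletons its objects are automatically constructible in this weak sense. Besides the locality of $SS$ and its triangle inequality, we use three standard results from \cite{KS}; see \cite{RS} for unbounded complexes.
\begin{enumerate}
\item[(S1)] If $SS(\fcal)$ contains no nonzero conormal vector of a submanifold $Y$, then $SS(\fcal|_Y)$ lies in the image of $SS(\fcal)|_Y$ in $T^*Y$ \cite[Proposition 5.4.13]{KS}.
\item[(S2)] Let $\phi:X\to[0,\infty)$ be smooth and proper, and let $a>0$. If $d\phi_x\notin SS(\fcal)$ whenever $\phi(x)\ge a$, then $\Gamma(X,\fcal)\to\Gamma(\{\phi<a\},\fcal)$ is an isomorphism \cite[Corollary 5.4.19]{KS}.
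\item[(S3)] For an open ball $U$, the pullback $\Sh(X,\La)\to\Sh(U\times X,T^*_UU\times\La)$ is an equivalence \cite[Propositions 2.7.8 and 5.4.5]{KS}.
\end{enumerate}

\section{Geometry of the Zonotope: Cubes and Cells}\label{s:zonotope}

For each line $\ell$ containing weights, let $b_\ell$ be the sum of the weights on one of its two rays. The weights on the other ray add up to $-b_\ell$, so
\[
\nabla=\sum_\ell[-b_\ell/2,\,b_\ell/2]=-\nabla.
\]
For $\lambda\in\R^k$ let $I_\lambda=\{i\mid\lambda\cdot\beta_i>0\}$, and let $T_\lambda$ be the span of the weights orthogonal to $\lambda$. These weights also generate $T_\lambda$ as a cone. Working one line at a time, we get $\beta_{I_{-\lambda}}=-\beta_{I_\lambda}$ and
\begin{gather}
F_\lambda=\tfrac12\beta_{I_\lambda}+\sum_{\ell\perp\lambda}[-b_\ell/2,\,b_\ell/2],\qquad \Aff(F_\lambda)=\tfrac12\beta_{I_\lambda}+T_\lambda,\label{e:face}\\
\nabla=F_\lambda-\sum_{i\in I_\lambda}[0,\beta_i],\qquad \nabla-F_\lambda=\sum_{i\notin I_\lambda}[0,\beta_i].\label{e:sum}
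\end{gather}
Here $Y-Y'=\{y-y'\mid y\in Y,\ y'\in Y'\}$. We also record that
\begin{equation}\label{e:ineq}
w\le v\ \text{ and }\ w_i=v_i\text{ for all }i\in I_\lambda\quad\Longrightarrow\quad\lambda\cdot\mu(w)\ge\lambda\cdot\mu(v).
\end{equation}

\begin{lemma}\label{l:round}
For any $\delta$ and $I$,
\[
\bigl(\nabla_\delta+\cone(\beta_i\mid i\in I)\bigr)\cap\Z^k=(\nabla_\delta\cap\Z^k)+\sum_{i\in I}\Z_{\ge0}\,\beta_i.
\]
In particular, if $\Aff(\delta+F_\lambda)$ contains a lattice point, then so does $\delta+F_\lambda$.
\end{lemma}

\begin{proof}
The inclusion $\supset$ is clear. A point of the left side can be written $\delta+\sum t_\ell b_\ell$ so that, whenever $|t_\ell|>1/2$, some $\beta_i$ with $i\in I$ points along $t_\ell b_\ell$. As $|\beta_i|\le|b_\ell|$, subtracting $\beta_i$ repeatedly brings $t_\ell$ into $[-1/2,1/2]$. This proves $\subset$. For the last claim take $I=\{i\mid\lambda\cdot\beta_i=0\}$; then the subtractions do not change the value of $\lambda$.
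\end{proof}

\begin{definition}
The \emph{$\lambda$-cube} with top vertex $v\in\Z^N$ is $Q=\{v-e_I\mid I\subset I_\lambda\}$. From now on, a \emph{cube} is a $\lambda$-cube for some $\lambda\in\R^k$. Taking $\lambda=0$, lattice points are cubes. The \emph{cell} of $Q$ is
\[
C(Q)=\{c\in\R^k\mid Q\subset\wt W_c\}.
\]
\end{definition}

The convex hull of $\mu(Q)$ is $\mu(v)-\sum_{i\in I_\lambda}[0,\beta_i]$. A compact convex summand can be cancelled from an inclusion of compact convex sets, so \eqref{e:sum} gives
\begin{equation}\label{e:cell}
C(Q)=\mu(v)-F_\lambda.
\end{equation}
Thus $\lambda$ is constant on $C(Q)$, and a bounded set meets only finitely many distinct cells.

\begin{definition}
Fix $\delta$. A cube $Q$ is \emph{forbidden} if it is a $\lambda$-cube for some $\lambda$ such that $\lambda\cdot(c-\delta)>0$ for $c\in C(Q)$. In terms of the top vertex $v$, this inequality reads $\lambda\cdot\mu(v)>\max_{\nabla_\delta}\lambda$.
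\end{definition}

For the rest of this section fix $\nu\ne0$ and a sign $\eps=\pm1$. The \emph{height} of a cube is the minimum of $\nu$ on its cell. The height of a point $v$ is $\nu\cdot\mu(v)-\max_\nabla\nu$.

\begin{lemma}\label{l:complete}
Every $\lambda$-cube $Q$ lies in a cube $Q^\eps$ with the following properties.
\begin{enumerate}
\item $Q^\eps$ is a $(\lambda+r\eps\nu)$-cube for all small $r>0$.
\item $Q^\eps$ is the disjoint union of $Q$ and of $\lambda$-cubes of smaller height.
\item $C(Q^\eps)$ is the face of $C(Q)$ on which $\nu$ is minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $I_{\lambda+r\eps\nu}=I_\lambda\sqcup J$, where $J=\{i\mid\lambda\cdot\beta_i=0,\ \eps\nu\cdot\beta_i>0\}$. Put $Q^\eps=\bigsqcup_{I\subset J}(Q-\eps e_I)$. This gives (1). Translation by $-\eps e_I$ lowers the height by $\eps\nu\cdot\beta_I$, which gives (2).

Let $v$ be the top vertex of $Q$. The top vertex of $Q^\eps$ is $v$ if $\eps=1$. If $\eps=-1$ it is $v+e_J$, and in that case $F_{\lambda-r\nu}=F_{\lambda+r\nu}+\beta_J$ by \eqref{e:face}. So $C(Q^\eps)=\mu(v)-F_{\lambda+r\nu}$ in both cases. Since $F_{\lambda+r\nu}$ is the face of $F_\lambda$ on which $\nu$ is maximal, (3) follows.
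\end{proof}

For $Q=\{v\}$ the construction gives
\[
Q_v^\eps=\{v-\eps e_I\mid I\subset I_{\eps\nu}\},\qquad C(Q_v^\eps)=\mu(v)-F_\nu.
\]
Thus $v$ is the top vertex of the $\nu$-cube $Q_v^+$ and the bottom vertex of the $(-\nu)$-cube $Q_v^-$.

\begin{lemma}\label{l:forbidden}
Suppose that $\eps\nu\cdot(c-\delta)\ge0$ for $c\in C(Q^\eps_v)$. Then $Q_v^\eps$ is forbidden unless $\mu(v)\in\Aff(\delta+F_\nu)$. The exception never occurs when $\delta$ is generic.
\end{lemma}

\begin{proof}
Let $y$ be the component of $c-\delta$ orthogonal to $T_\nu$. It is nonzero unless $\mu(v)\in\Aff(\delta+F_\nu)$. For small $r>0$, the vector $\lambda=\eps\nu+ry$ satisfies $I_\lambda=I_{\eps\nu}$ and $\lambda\cdot(c-\delta)\ge r|y|^2$. The last sentence follows from Lemma \ref{l:round}.
\end{proof}

\section{Lattice Diagrams and the Extension Functor}\label{s:extension}

Fix $\delta\in\R^k$. For a convex set $\Omega\subset\R^k$ let
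\[
P(\Omega)=\bigcup_{c\in\Omega}\wt W_c=\{v\in\Z^N\mid\mu(v)\in\Omega+\nabla\}.
\]
Let $\scal_\delta(\Omega)\subset\Fun(P(\Omega))$ be the full subcategory of diagrams that are acyclic on every forbidden cube whose cell meets $\Omega$.

\begin{theorem}\label{t:extension}
Let $\Omega$ be nonempty, bounded and convex.
\begin{enumerate}
\item The restriction $\scal_\delta(\R^k)\to\scal_\delta(\Omega)$ has a fully faithful left adjoint. In particular it is essentially surjective.
\item If $\delta$ is generic, this restriction is an equivalence.
\item Every object of $\scal_\delta(\R^k)$ is the left Kan extension of its restriction to $\wt W_\delta$.
\end{enumerate}
\end{theorem}

\subsection{Ordering the cubes}
Choose a point of $\Omega$ in each of the finitely many cells that meet $\Omega$. Replacing $\Omega$ by the convex hull of these points does not change $\scal_\delta(\Omega)$, so we assume that $\Omega$ is compact.

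The \emph{type} of a cube $Q$ is the unique shortest vector of the compact convex set $C(Q)-\Omega$. There are finitely many types of bounded length. List all types as $0=\nu_0,\nu_1,\nu_2,\dots$ in order of non-decreasing length, and let $P_j$ be the set of lattice points with type among $\nu_0,\dots,\nu_j$. If $v\in Q$, then $C(Q)\subset C(\{v\})$, so the type of $v$ is equal to that of $Q$ or is strictly shorter. We may therefore define $\scal_j\subset\Fun(P_j)$ by requiring acyclicity on all forbidden cubes with type among $\nu_0,\dots,\nu_j$. Then
\begin{equation}\label{e:tower}
\scal_0=\scal_\delta(\Omega),\qquad\varprojlim_j\scal_j=\scal_\delta(\R^k).
\end{equation}

Fix $j\ge1$, and put
\[
\nu=\nu_j,\qquad h=|\nu|^2+\max_\Omega\nu,\qquad
\eps=\begin{cases}+1&\text{if }h\ge\nu\cdot\delta,\\-1&\text{if }h<\nu\cdot\delta.\end{cases}
\]
A cube is \emph{new} if its type is $\nu$, and \emph{old} if its type is among $\nu_0,\dots,\nu_{j-1}$. A \emph{contact point} is a point $c\in\Omega+\nu$ with $\nu\cdot c=h$. With heights measured by $\nu$, we have:
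\begin{enumerate}
\item[(H1)] An old cube has height less than $h$.
\item[(H2)] A new cube has height $h$, and its cell contains a contact point.
\item[(H3)] A cube whose cell contains a contact point is old or new.
\end{enumerate}
Indeed, the cell of a cube of type $\nu'$ meets $\Omega+\nu'$, so the height is at most $\nu\cdot\nu'+\max_\Omega\nu$. If $|\nu'|\le|\nu|$ and $\nu'\ne\nu$, this is less than $h$, which gives (H1). If $\nu$ is the shortest vector of $C(Q)-\Omega$, then $\nu\cdot y\ge|\nu|^2$ on that set, so the height is at least $h$. Any point of $C(Q)\cap(\Omega+\nu)$ is then a contact point, which gives (H2). In (H3) we have $\nu\in C(Q)-\Omega$, so the type is $\nu$ or is strictly shorter.

If $v$ is a new point, then $C(Q_v^\eps)$ contains a contact point by (H2) and Lemma \ref{l:complete}(3). Comparing heights, we see that $Q_v^\eps$ is new and that all its vertices other than $v$ are old.

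\subsection{One step of the extension}
Let $E:\Fun(P_{j-1})\to\Fun(P_j)$ be the left Kan extension if $\eps=1$, and the right Kan extension if $\eps=-1$.

\begin{lemma}\label{l:kan}
A diagram $M$ on $P_j$ lies in the essential image of $E$ if and only if it is acyclic on $Q_v^\eps$ for every new point $v$.
\end{lemma}

\begin{proof}
Let $w$ be an old point and $v$ a new one. Then $\nu\cdot\mu(w)<\nu\cdot\mu(v)$ by (H1) and (H2). By (D2) and \eqref{e:ineq}, the diagram $V_{\ge w}$ is acyclic on $Q_v^+$, and $V_{\le w}$ is acyclic on $Q_v^-$. Hence the image of $E$ is acyclic on $Q_v^\eps$.

Conversely, let $M$ be acyclic on these cubes. The adjunction map between $M$ and $E(M|_{P_{j-1}})$ is an isomorphism at old points. Both diagrams are acyclic on $Q_v^\eps$, whose only new vertex is $v$. So the map is an isomorphism at $v$ too.
\end{proof}

\begin{lemma}\label{l:homotopy}
The functor $E$ sends $\scal_{j-1}$ into $\scal_j$.
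\end{lemma}

\begin{proof}
Let $M\in E(\scal_{j-1})$. It is acyclic on old forbidden cubes. Let $Q$ be a new forbidden cube. Choose a contact point $c\in C(Q)$, and a vector $\lambda$ such that $Q$ is a $\lambda$-cube and $\lambda\cdot(c-\delta)>0$. By (H3), every cube in $\wt W_c$ is old or new. Put
\[
\lambda_t=(1-t)\lambda+t\eps\nu,\qquad 0\le t\le1.
\]
Since $\eps\nu\cdot(c-\delta)\ge0$, every $\lambda_t$-cube in $\wt W_c$ is forbidden when $t<1$. Call $t$ \emph{good} if $M$ is acyclic on all $\lambda_t$-cubes in $\wt W_c$. It suffices to show that every $t$ is good.

The value $t=1$ is good. An $\eps\nu$-cube in $\wt W_c$ has the form $Q_v^\eps$, and $v$ has height $\nu\cdot c=h$ by Lemma \ref{l:complete}(3). So $v$ is new and Lemma \ref{l:kan} applies.

The set of good values is open. For $t'$ near $t$ we have $I_{\lambda_{t'}}\supset I_{\lambda_t}$, so each $\lambda_{t'}$-cube is cut into parallel $\lambda_t$-cubes, and (D1) applies.

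If some value is not good, there is therefore a largest such value $t$, and $t<1$. Choose a $\lambda_t$-cube $R\subset\wt W_c$ on which $M$ is not acyclic. As $R$ is forbidden, it is not old, so it has height $h=\nu\cdot c$. By Lemma \ref{l:complete}, the cube $R^\eps$ lies in $\wt W_c$, and it is a $\lambda_{t'}$-cube for $t'$ slightly larger than $t$. Hence $M$ is acyclic on $R^\eps$. The $\lambda_t$-cubes making up $R^\eps\setminus R$ are forbidden and have height less than $h$. They are thus old, and $M$ is acyclic on them. By (D1), $M$ is acyclic on $R$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:extension}}
By the two lemmas, $E$ identifies $\scal_{j-1}$ with the full subcategory of $\scal_j$ of diagrams that are acyclic on $Q_v^\eps$ for all new $v$.

If $h\ne\nu\cdot\delta$, these cubes are forbidden by definition. If $\delta$ is generic, they are forbidden by Lemma \ref{l:forbidden}. In either case the subcategory is all of $\scal_j$, so the restriction $\scal_j\to\scal_{j-1}$ is an equivalence with inverse $E$. With \eqref{e:tower}, this proves (2).

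If $h=\nu\cdot\delta$, then $E$ is a left Kan extension. So in all cases $E=E_j$ is a fully faithful left adjoint of $\scal_j\to\scal_{j-1}$. Then $M\mapsto(M,E_1M,E_2E_1M,\dots)$ is a fully faithful left adjoint of $\varprojlim\scal_j\to\scal_0$, which proves (1).

For (3) take $\Omega=\{\delta\}$, so that $P_0=\wt W_\delta$. At every step $h-\nu\cdot\delta=|\nu|^2>0$. Hence every object of $\scal_j$ is left Kan extended from $P_{j-1}$, and by induction from $P_0$. \qed

\section{Window Skeletons and Lattice Diagrams}\label{s:dictionary}

Fix a region $A$, and write $X=X_A$ and $\Omega=A+\nabla^\circ$. Quasi-symmetry gives $\mu(1,\dots,1)=0$, which has two consequences.

First, every nonzero covector in $\La_\full=\bigcup_{w\in\Z^N}\La_w$ is negative on $(1,\dots,1)$, and so is not conormal to $X$. By (S1), restriction between regions respects all our skeletons. We write $\La_{\full,A}$ and $\La_{w,A}$ for the images of $\La_\full$ and $\La_w$ in $T^*X$.

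Second, $\mu((0,1]^N)=\mu((0,1)^N)=2\nabla^\circ$. Since $\Omega+\nabla=A-2\nabla^\circ$, we get
\[
P(\Omega)=\{v\in\Z^N\mid (v+(0,1]^N)\cap X\ne\emptyset\}.
\]

\subsection{Stalks}
For a sheaf $\fcal$ on $X$, define a diagram on $P(\Omega)$ by
\[
M_\fcal(v)=\Hom(L_v|_X,\fcal)=\Gamma(O_v\cap X,\fcal).
\]

\begin{proposition}\label{p:full}
For $\fcal\in\Sh(X,\La_{\full,A})$ and $p\in(v+(0,1]^N)\cap X$, the map $M_\fcal(v)\to\fcal_p$ is an isomorphism. The functor $\fcal\mapsto M_\fcal$ is an equivalence
\[
\Sh(X,\La_{\full,A})\simeq\Fun(P(\Omega)).
\]
It sends $L_w|_X$ to $\C_{\ge w}$ and commutes with restriction to smaller regions.
\end{proposition}

\begin{proof}
Let $(x,\xi)\in\La_\full$ with $x\in O_v\cap X$. If $\xi_i\ne0$, then $\xi_i<0$ and $x_i$ is an integer, so $x_i\ge v_i+1\ge p_i$. Hence $\xi(x-p)\le0$.

The set $O_v\cap X$ is convex and open in an affine space. Choose on it a smooth, proper, strictly convex function $\phi\ge0$ with $\phi(p)=0$. For $x\ne p$ we have $d\phi_x(x-p)>0$, so $d\phi_x\notin SS(\fcal)$. The sets $\{\phi<a\}$ form a basis of neighborhoods of $p$, and (S2) gives the first claim.

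It follows that the sheaves $L_v|_X$ with $v\in P(\Omega)$ corepresent all the stalk functors, so they are compact generators. It also follows that $\Hom(L_v|_X,L_w|_X)=(L_w)_p$. This is zero unless $v\ge w$, in which case it is $\C$, spanned by the map coming from $O_v\subset O_w$. A cocomplete dg category is the category of modules over any set of compact generators \cite{Ke}, and here these modules are the diagrams on $P(\Omega)$. Compatibility with restriction holds because restriction preserves stalks.
\end{proof}

\subsection{Forbidden cubes}

\begin{lemma}\label{l:relation}
If $\fcal\in\ccal_\delta(A)$, then $M_\fcal\in\scal_\delta(\Omega)$.
\end{lemma}

\begin{proof}
Let $Q$ be a $\lambda$-cube with top vertex $v$, such that $\lambda\cdot\mu(v)>\max_{\nabla_\delta}\lambda$ and $C(Q)$ meets $l+\nabla^\circ$ for some $l\in A$. Put $J=I_\lambda$. By \eqref{e:cell} we have $l-\mu(v)\in\nabla^\circ-F_\lambda$. By \eqref{e:sum} this set lies in the interior of $\sum_{i\notin J}[0,\beta_i]$. Hence there is a point $p\in X$ with
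\[
p_i=v_i\quad(i\in J),\qquad v_i<p_i<v_i+1\quad(i\notin J).
\]
Moreover the $\beta_i$ with $i\notin J$ span $\R^k$, so the forms $dx_i$ with $i\in J$ are linearly independent on $X$. Let $\eta=-\sum_{i\in J}dx_i\in T_p^*X$.

A covector of $\La_w$ at $p$ involves only the $dx_i$ with $i\in J$. By their independence, $\eta\in\La_{w,A}$ forces $w\le v$ and $w_i=v_i$ for all $i\in J$. No $w\in\wt W_\delta$ satisfies this, by \eqref{e:ineq}, and no $w\in Q\setminus\{v\}$ does either. Therefore
\[
\eta\notin SS(\fcal),\qquad \eta\notin SS(L_u|_X)\ \text{ for }u\in Q\setminus\{v\}.
\]
On the other hand $\eta\in SS(L_v|_X)$, since near $p$ this is the constant sheaf on $\{x_i>v_i,\ i\in J\}$ and these $x_i$ are part of a coordinate system.

List the vertices $u$ of $Q$ in an order refining $\le$. Starting from $M=M_\fcal$, for each $u$ in turn put $V^u=M(u)$ and replace $M$ by the cone of the natural map $V^u\otimes\C_{\ge u}\to M$. The final diagram vanishes on $Q$. The corresponding sheaf vanishes near $p$, because all its stalks there are values at vertices of $Q$. So near $p$ the sheaf $\fcal$ is an iterated extension of the sheaves $V^u\otimes L_u|_X$, each occurring once. The triangle inequality for $SS$ at $\eta$ now gives $V^v=0$. The remaining diagrams $V^u\otimes\C_{\ge u}$ are acyclic on $Q$ by (D2), and hence so is $M_\fcal$.
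\end{proof}

\begin{theorem}\label{t:dictionary}
For every $\delta$ and every region $A$, the functor $\fcal\mapsto M_\fcal$ is an equivalence $\ccal_\delta(A)\simeq\scal_\delta(A+\nabla^\circ)$, compatible with restriction.
\end{theorem}

\begin{proof}
Only essential surjectivity remains. By Theorem \ref{t:extension}(1), any $M\in\scal_\delta(\Omega)$ extends to an object of $\scal_\delta(\R^k)$. By Theorem \ref{t:extension}(3), the extension is built by colimits from shifts of the $\C_{\ge w}$ with $w\in\wt W_\delta$. The sheaf that corresponds to $M$ under Proposition \ref{p:full} is then built in the same way from the $L_w|_X$ with $w\in\wt W_\delta$. So it lies in $\ccal_\delta(A)$.
\end{proof}

\section{Parallel Transport and Jumping Loci}\label{s:global}

\subsection{Moving the window}

\begin{lemma}\label{l:constant}
Let $U,A\subset\R^k$ be open balls with $U\times A\subset\bcal^o$. Then $\La_{\delta,A}$ is independent of $\delta\in U$.
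\end{lemma}

\begin{proof}
Let $(x,\xi)\in\La_\full$ with $\mu(x)\in A$. Put $v=\lfloor x\rfloor$ and $I=\{i\mid\xi_i=0\}$. Then $(x,\xi)\in\La_w$ exactly when $v-w\in\sum_{i\in I}\Z_{\ge0}e_i$. By Lemma \ref{l:round},
\[
(x,\xi)\in\La_\delta\iff\mu(v)-\delta\in\Pi,\qquad\text{where }\Pi=\nabla+\cone(\beta_i\mid i\in I).
\]
If this condition is not constant on $U$, then for some $\delta\in U$ the point $\mu(v)-\delta$ lies on a facet of the polyhedron $\Pi$. Let $\lambda$ be its outer normal. Then $I\cap I_\lambda=\emptyset$, and the facet lies in $\Aff(F_\lambda)$. So $\delta+F_\lambda$ is a facet of $\nabla_\delta$ whose affine hull contains $\mu(v)$. It contains a lattice point by Lemma \ref{l:round}. Finally $x_i=v_i$ for $i\notin I$, so \eqref{e:sum} gives
\[
\mu(x)\in\mu(v)+\sum_{i\notin I_\lambda}[0,\beta_i]=\mu(v)+\nabla-F_\lambda\subset\nabla_\delta+T_\lambda.
\]
Thus $(\delta,\mu(x))\in\dcal$, a contradiction.
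\end{proof}

\subsection{Proof of the Main Theorem}
Part (1) is Theorem \ref{t:extension}(2), read through Theorem \ref{t:dictionary}.

For (2), let $U\times A\subset\bcal^o$ be a product of open balls, and pick a generic $\delta_0\in U$. By Lemma \ref{l:constant}, the universal skeleton over $U\times A$ is $T^*_UU\times\La_{\delta_0,A}$. For any $(\delta,l)\in U\times A$, restriction to the fiber factors as
\[
\Sh(U\times X_A,\La)\longrightarrow\ccal_\delta(A)=\ccal_{\delta_0}(A)\longrightarrow\ccal_{\delta_0}(l)=\ccal_\delta(l).
\]
The first arrow is an equivalence by (S3), and the second by part (1). Hence restriction between any two nested products of balls in $\bcal^o$ is an equivalence. These products form a basis of the topology, so (2) follows.

The lattice $\KK$ acts freely and properly by translations, preserves the skeletons, and commutes with all the restriction functors. Sheaves on a quotient by $\KK$ are $\KK$-equivariant sheaves, and singular support is local. So the equivalences above induce equivalences of the non-equivariant categories. Equivalences preserve compact objects, which gives the wrapped versions. \qed

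\subsection{Proof of Theorem \ref{t:nongeneric}}
We use Theorem \ref{t:dictionary} throughout. Part (1) follows from Theorem \ref{t:extension}(3) and Proposition \ref{p:full}.

For (2), the categories $\scal_\delta(\Omega)$ are presentable, with limits and colimits computed pointwise, so restriction has a left adjoint $\ccal_\delta(A')\to\ccal_\delta(A)$. The left adjoints from $\ccal_\delta(A)$ and from $\ccal_\delta(A')$ to $\ccal_\delta(\R^k)$ are fully faithful by Theorem \ref{t:extension}(1). Since left adjoints compose, the first one is fully faithful as well.

By (2), the functor in (3) is an equivalence if and only if it kills no nonzero object. For small $B$ we have $P(B+\nabla^\circ)=\{v\mid\mu(v)\in x+2\nabla\}$, and $P(B_-+\nabla^\circ)$ is obtained from it by deleting the $v$ with $\mu(v)\in x+2F_\xi$. Suppose that $M$ is killed and $M(v)\ne0$. Then $\mu(v)=x+2b$ with $b\in F_\xi$. Form the cubes $Q_v^\pm$ with $\nu=\xi$. Their common cell contains $x+b\in B+\nabla^\circ$. Their vertices other than $v$ have a smaller value of $\xi\cdot\mu$, so $M$ vanishes there. Thus $M$ is acyclic on neither cube, and neither is forbidden. Lemma \ref{l:forbidden} gives $\mu(v)\in\Aff(\delta+F_\xi)$. By \eqref{e:face}, both $x=\mu(v)-2b$ and the lattice point $\mu(v)-\beta_{I_\xi}$ then lie in $\Aff(\delta+F_{-\xi})$. By Lemma \ref{l:round}, the face $\delta+F_{-\xi}$ contains a lattice point.

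Conversely, suppose that $x\in\Aff(\delta+F_{-\xi})$ and that $\mu(w)\in\delta+F_{-\xi}$ for some $w\in\Z^N$. Put $J=I_{-\xi}$. By \eqref{e:cell}, the $(-\xi)$-cube with top vertex $w$ lies in $\wt W_\delta$. The total complex of the sheaves $L_u$ over this cube is therefore in $\ccal_\delta(\R^k)$. Up to shift it is the constant sheaf on
\[
Z=w+(-1,0]^J\times\R_{>0}^{J^c}.
\]
We have $\xi\cdot\mu\ge\xi\cdot x$ on $Z$, and $x\in\mu(w)+T_\xi\subset\mu(\overline Z)$. So this sheaf is nonzero over $B$ and zero over $B_-$. \qed

\end{document}
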